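\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GO}{{\rm GO}}
\newcommand{\GSO}{{\rm GSO}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\St}{{\rm St}}
\newcommand{\val}{{\rm val}}
\newcommand{\Norm}{{\rm N}}
\newcommand{\K}{{\rm K}}
\newcommand{\Sch}{{\mathcal S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

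\begin{document}

\title[The paramodular lift of Hilbert modular forms]{A short proof of the paramodular lift\\ of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson-Leung and Roberts attached a Siegel paramodular newform to a Hilbert newform of weight $(2,2n+2)$ over a real quadratic field, and determined its invariants at every prime. We give a simpler proof. A support argument and the uniqueness of Haar measure on a torus express the zeta integrals of a generic local theta lift through Hecke integrals for $\GL(2)$. This one identity covers all primes and all local representations, and no $L$-parameters are needed.
\end{abstract}
\maketitle

\section{Introduction}

Building on Yoshida's theta liftings \cite{Y}, Johnson-Leung and Roberts \cite{JR} proved that a Hilbert newform of weight $(2,2n+2)$ over a real quadratic field, if it is not Galois invariant, has the same $L$-function as a paramodular newform of weight $n+2$. The automorphic representation comes from \cite{R}, and the vector in it from \cite{RS1}. The work lies in finding the level and the eigenvalues of that vector. In \cite{JR} this is done by listing the local $L$-packets type by type, using the local Langlands correspondence \cite{GT}. The supercuspidal types then require a separate study of gamma factors, which rests on a long computation that is not printed there.

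In this paper we replace these steps by one short argument, which does not depend on the type of the local representation.

To state the theorem, let $E$ be a real quadratic field with discriminant $d_E$ and quadratic character $\chi=\prod\chi_v$. Let $\pi_0$ be an irreducible cuspidal automorphic representation of $\GL(2,\A_E)$ with trivial central character and level $\mathfrak N_0$. For a finite place $w$ put $a_w=\val_w(\mathfrak N_0)$, let $\lambda_w$ be the Hecke eigenvalue of the newform in $\pi_{0,w}$, and put $\varepsilon_w=\varepsilon(1/2,\pi_{0,w},\psi_w)$, where $\psi_w$ has conductor $\mathfrak o_w$. Above a non-split prime $p$ lies one place $w$. Above a split prime lie two places $w_1,w_2$, which we number so that $a_{w_1}\le a_{w_2}$.

\begin{maintheorem}[Johnson-Leung and Roberts]
Suppose that $\pi_0$ is not Galois invariant, and that its archimedean components are the discrete series $D_2$ and $D_{2n+2}$ of lowest weights $2$ and $2n+2$, where $n\ge0$. Put $k=n+2$ and $N=d_E^2\,\Norm^E_\Q(\mathfrak N_0)$. Then there is a non-zero paramodular newform $F$ of weight $k$ and level $N$ with the following properties.
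\begin{enumerate}
\item For all primes $p$ we have $T(1,1,p,p)F=p^{k-3}\lambda_pF$ and $T(1,p,p,p^2)F=p^{2(k-3)}\mu_pF$, where
$$
\begin{array}{clll}
\toprule
\val_p(N)&p&\lambda_p&\mu_p\\
\midrule
0&\text{split}&p(\lambda_{w_1}+\lambda_{w_2})&p^2+p\lambda_{w_1}\lambda_{w_2}-1\\
0&\text{inert}&0&-(p^2+p\lambda_w+1)\\
1&\text{split}&p\lambda_{w_1}+(p+1)\lambda_{w_2}&p\lambda_{w_1}\lambda_{w_2}\\
\ge2&\text{inert}&0&-p^2-p\lambda_w\\
\ge2&\text{ramified, }a_w=0&p\lambda_w&0\\
\ge2&\text{ramified, }a_w\ge1&p\lambda_w&-p^2\\
\ge2&\text{split, }a_{w_1}=0&p(\lambda_{w_1}+\lambda_{w_2})&0\\
\ge2&\text{split, }a_{w_1}\ge1&p(\lambda_{w_1}+\lambda_{w_2})&-p^2+p\lambda_{w_1}\lambda_{w_2}\\
\bottomrule
\end{array}
$$
\item For $p\mid N$ we have $F|_kU_p=\varepsilon_pF$, where $\varepsilon_p=\varepsilon_{w_1}\varepsilon_{w_2}$ if $p$ splits and $\varepsilon_p=\varepsilon_w\chi_p(-1)$ otherwise.
\item For all $p$ we have $L_p(s+k-\frac32,F)=L_p(s,\pi_0):=\prod_{w\mid p}L(s,\pi_{0,w})$. The function $\Lambda(s,F)=(2\pi)^{-2s}\Gamma(s)\Gamma(s-k+2)\prod_pL_p(s,F)$ satisfies
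$$
\Lambda(2k-2-s,F)=(-1)^k\Big(\prod_{p\mid N}\varepsilon_p\Big)N^{s-k+1}\Lambda(s,F).
$$
\end{enumerate}
\end{maintheorem}

We have corrected two slips in the statement in the arXiv version of \cite{JR}. For $\val_p(N)=1$, the conditions on $w_1$ and $w_2$ are interchanged there. In the last row, the term $p\lambda_{w_1}\lambda_{w_2}$ is missing there; it is non-zero only if $a_{w_1}=a_{w_2}=1$. Both corrections are forced by (3), and both agree with the entries IIa, Va and VIa of Table 2 of \cite{JR}.

Here is the idea of the proof. The zeta integral of a generic representation of $\GSp(4,\Q_p)$ is the Mellin transform of a family of linear forms. On a theta lift, the basic member of this family pulls back to a linear form $\ell$ on the $\GL(2)$ representation, invariant under the torus $T$ of elements of norm one. We do not compute $\ell$. We observe that it kills every vector whose Whittaker function vanishes on $T$. It is therefore an invariant distribution on $T$, that is, a multiple of Haar measure. This gives the $L$-factor and the $\varepsilon$-factor together, and these determine everything else.

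The resulting identity is Proposition \ref{identity}. For supercuspidal representations it is due to Johnson-Leung and Roberts (\cite{JR}, Lemmas 5.1 and 5.4). We also take from them the use of test functions concentrated at a point, and the exchange of two isotropic vectors that produces the gamma factor. Earlier, Takloo-Bighash \cite{TB} viewed Novodvorsky's integral as a split Bessel functional and pulled it back to $\GO(2,2)$; see also Soudry \cite{So}. The orbit argument of Lemma \ref{orbit} is standard (compare \cite{Ra}, \cite{PT}), and Lemma \ref{generic} goes back to Howe and Piatetski-Shapiro \cite{HPS}. Our contribution is the support argument, Lemma \ref{support}, and its use to treat all cases at once.

There are other approaches. Johnson-Leung and Rupert \cite{JRu} construct explicit Schwartz functions that give paramodular vectors, except at wildly ramified primes. One can also pass through $\GL(4)$ and Arthur's classification (compare \cite{CD}, \cite{Sc2}). That route needs the agreement of Novodvorsky's factors with those of the $L$-parameter, which is a stronger form of the local problem solved here; the introduction of \cite{Ch} lists the works from which it follows. We use none of these results. Like \cite{JR}, we quote the global theorem of \cite{R}, the temperedness theorem of \cite{B}, and the newform theory of \cite{RS1}. The statements we quote make no comparison between local factors for $\GSp(4)$ and for $\GL(2)$.

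Section 2 fixes notation. In section 3 we deduce the Main Theorem from a local statement, Proposition \ref{invariants}. Section 4 reduces that statement to an equality of local factors, and section 5 proves the equality.

\section{Notation and Definitions}

\subsection*{Paramodular forms}
Our conventions are those of \cite{JR}. The group $G=\GSp(4)$ is defined by the form $\mat{}{1_2}{-1_2}{}$, and $\lambda$ denotes the multiplier of a similitude. The group $\K(p^m)$ consists of the $g\in G(\Q_p)$ with $\lambda(g)\in\Z_p^\times$ that lie in the set on the left below:
$$
\begin{bmatrix}
\Z_p&p^m\Z_p&\Z_p&\Z_p\\
\Z_p&\Z_p&\Z_p&p^{-m}\Z_p\\
\Z_p&p^m\Z_p&\Z_p&\Z_p\\
p^m\Z_p&p^m\Z_p&p^m\Z_p&\Z_p
\end{bmatrix},
\qquad
J'=\begin{bmatrix}&&&1\\&&1&\\&-1&&\\-1&&&\end{bmatrix}.
$$
It is normalized by $u_m=J'\diag(p^m,p^m,1,1)$. Write $N_p=\val_p(N)$ and $\K_p=\K(p^{N_p})$. The paramodular group of level $N$ is $\Gamma=G(\Q)\cap G(\R)^+\prod_p\K_p$, where $+$ indicates positive multiplier.

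For $g=\mat ABCD\in G(\R)^+$ and a function $F$ on the Siegel upper half space, put $(F|_kg)(Z)=\lambda(g)^k\det(CZ+D)^{-k}F(g\langle Z\rangle)$. If $\Gamma\delta\Gamma=\bigsqcup\Gamma g_i$, put $F|_k[\delta]=\sum F|_kg_i$. The Hecke operators are
$$
T(1,1,p,p)F=p^{k-3}F|_k[\diag(1,1,p,p)],\qquad
T(1,p,p,p^2)F=p^{2(k-3)}F|_k[\diag(p,1,p,p^2)].
$$
For $p\mid N$ let $U_p=\gamma_p\diag(p^{N_p},p^{N_p},1,1)$, where $\gamma_p\in\SSp(4,\Z)$ is congruent to $J'$ modulo $p^{N_p}$ and to $1$ modulo $Np^{-N_p}$. A cusp form is \emph{new} if it is orthogonal to the images of the level raising operators of \cite{RS2}, which come from the levels $N/p$ and $N/p^2$.

Define polynomials in $t$ by
$$
P_m(t;\varepsilon,\lambda,\mu)=
\begin{cases}
1-p^{-3/2}\lambda t+(p^{-2}\mu+1+p^{-2})t^2-p^{-3/2}\lambda t^3+t^4&\text{if }m=0,\\
1-p^{-3/2}(\lambda+\varepsilon)t+(p^{-2}\mu+1)t^2+\varepsilon p^{-1/2}t^3&\text{if }m=1,\\
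1-p^{-3/2}\lambda t+(p^{-2}\mu+1)t^2&\text{if }m\ge2.
\end{cases}
$$
For a newform whose eigenvalues are written as in the Main Theorem, the Euler factors are defined by
\begin{equation}\label{euler}
L_p(s+k-\tfrac32,F)^{-1}=P_{N_p}(p^{-s};\varepsilon_p,\lambda_p,\mu_p).
\end{equation}

\subsection*{Theta lifts}
Let $\psi=\prod\psi_v$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$, so that $\psi_p$ has conductor $\Z_p$. We drop the subscript when the place is clear. Write $\bar\beta$, $\Norm\beta$ and $\Tr\beta$ for conjugate, norm and trace in $E$ and in $E_p=E\otimes\Q_p$. Let
$$
X=\left\{\mat a\beta{\bar\beta}d: a,d\in\Q,\ \beta\in E\right\},\qquad Q=-\det,\qquad \langle z,z'\rangle=Q(z+z')-Q(z)-Q(z').
$$
This is the sum of a hyperbolic plane and $(E,\Norm)$. Over $\Q$ or $\Q_v$, the group $\GSO(X)$ consists of the maps $\rho(c,g):z\mapsto c\,gz\,{}^t\bar g$, with $c$ a non-zero scalar and $g$ in $\GL(2)$ over $E$ or $E_v$. The multiplier of $\rho(c,g)$ is $c^2\Norm\det g$, and the kernel of $\rho$ consists of the pairs $(\Norm\alpha^{-1},\alpha1_2)$. We regard $\pi_0$ and $\sigma_p=\bigotimes_{w\mid p}\pi_{0,w}$ as representations of $\GSO(X)$ through $\rho(c,g)\mapsto g\in\PGL(2)$. Put
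$$
e=\mat1000,\quad e'=\mat000{-1},\quad y=\mat0110,\quad n(\beta)=\rho(1,\mat1\beta01),\quad h(\alpha)=\rho(1,\mat\alpha001).
$$
Then $Q(e)=Q(e')=\langle e,y\rangle=0$, $\langle e,e'\rangle=Q(y)=1$, and
\begin{equation}\label{action}
n(\beta)e=e,\qquad n(\beta)y=y+\Tr(\beta)e,\qquad h(\alpha)e=\Norm(\alpha)e,\qquad h(\alpha)e'=e'.
\end{equation}
Let $H=\SO(X)$ and $T=\{h(\alpha):\Norm\alpha=1\}$. The stabilizer of $e$ in $H$ is $\{n(\beta)t:t\in T\}$. The stabilizer of the pair $(e,e')$ is $T$, and that of $(e,y)$ is $H'=\{n(\beta):\Tr\beta=0\}$.

Put $m(A)=\diag(A,{}^tA^{-1})$, and let $U$ be the group of matrices $u(b_1,b_2,b_3)=\mat{1_2}{b}{}{1_2}$ with $b=\mat{b_1}{b_2}{b_2}{b_3}$. A pair $z=(z_1,z_2)\in X^2$ defines the character
$$
\psi_z(u(b_1,b_2,b_3))=\psi\big(b_1Q(z_1)+b_2\langle z_1,z_2\rangle+b_3Q(z_2)\big).
$$
The Weil representation $\omega$ is an action, on the Schwartz space $\Sch(X^2)$, of the group of pairs $(g,h)\in G\times\GSO(X)$ with $\lambda(g)=\lambda(h)$; see \cite{R}. Writing $\omega(g)=\omega(g,1)$, we have
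\begin{gather*}
\omega(u)\varphi(z)=\psi_z(u)\varphi(z),\qquad
\omega(m(A))\varphi(z)=\chi(\det A)|\det A|^2\varphi(zA),\\
\omega(\diag(1,1,\lambda(h),\lambda(h)),h)\varphi(z)=|\lambda(h)|^{-2}\varphi(h^{-1}z).
\end{gather*}
The copy of $\SL(2)$ in the second and fourth coordinates acts on a product $\varphi_1\otimes\varphi_2$ through $\varphi_2$ alone.

Let $\pi$ be an irreducible admissible representation of $G(\Q_p)$ with trivial central character. We call $\pi$ a \emph{theta lift} of $\sigma_p$ if there is a non-zero linear map $\theta:\Sch(X(\Q_p)^2)\otimes\sigma_p\to\pi$ with
\begin{equation}\label{theta}
\theta(\omega(g,h)\varphi\otimes\sigma_p(h)v)=\pi(g)\theta(\varphi\otimes v).
\end{equation}
Rescaling $Q$ or $\psi$ conjugates $\omega$ by an element of $G(\Q_p)$, so it does not affect this notion.

\section{Proof of the Main Theorem}

Roberts \cite{R} attaches to $\pi_0$ a finite set $\Pi_v$ of representations of $G(\Q_v)$ at each place $v$. It consists of the theta lifts of the local component of $\pi_0$ from $X(\Q_v)$, together with the lift of its Jacquet--Langlands transfer from the anisotropic quaternary space when that transfer exists. (He works with the constituents of the representation induced to $\GO(X)$, and with contragredients. By Frobenius reciprocity and self-duality, this agrees with \eqref{theta}.)

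\begin{theorem}[\cite{R}, Theorem 8.6(1)]\label{roberts}
If $\pi_0$ is tempered and not Galois invariant, then every restricted tensor product $\bigotimes\pi_v$ with $\pi_v\in\Pi_v$ is a cuspidal automorphic representation of $G(\A)$ with trivial central character.
\end{theorem}

Our $\pi_0$ is tempered by \cite{B}, because its weights are even and at least $2$. The transfer of $D_2\otimes D_{2n+2}$ to the compact group $\SO(4)$ has highest weight $(n,\pm n)$. Its lift is the lowest weight representation $\pi_k$ of scalar weight $k=n+2$ \cite{KV}. Thus $\pi_k\in\Pi_\infty$. The finite components are supplied by the following classical argument.

\begin{lemma}\label{generic}
There is an irreducible cuspidal representation $\pi'$ of $G(\A)$ with trivial central character such that, for every $p$, the component $\pi'_p$ is a generic theta lift of $\sigma_p$.
\end{lemma}

\begin{proof}
For $f\in\pi_0$ and $\varphi\in\Sch(X(\A)^2)$ form the usual theta integral
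$$
\vartheta(\varphi,f)(g)=\int_{H(\Q)\backslash H(\A)}\sum_{z\in X^2}\omega(g,hh')\varphi(z)\,f(hh')\,dh,\qquad\lambda(h')=\lambda(g).
$$
Extend it to $G(\A)$ by left $G(\Q)$-invariance, and by zero elsewhere. Since $\pi_0$ is not a base change, its lift to $\GL(2)$ vanishes (\cite{Ta}, Theorem 1.3(2)). So $\vartheta(\varphi,f)$ is a cusp form, by the tower property \cite{Ra}.

We compute its Whittaker coefficient at $g=1$. Integration over $U(\Q)\backslash U(\A)$ against $\psi(-b_3)$ leaves the $z$ with $Q(z_1)=\langle z_1,z_2\rangle=0$ and $Q(z_2)=1$. Integration over the elements $m(\mat1x01)$ against $\psi(-x)$ then removes the terms with $z_1=0$, which do not depend on $x$. By Witt's theorem the remaining $z$ form the $H(\Q)$-orbit of $(e,y)$; see the proof of Lemma \ref{orbit}. Unfolding and using \eqref{action}, we obtain
$$
\int_{H'(\A)\backslash H(\A)}\varphi(h^{-1}e,h^{-1}y)W_f(h)\,dh,\qquad W_f(h)=\int_{E\backslash\A_E}f(n(\beta)h)\psi(-\Tr\beta)\,d\beta.
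$$
This converges absolutely, as $f$ is rapidly decreasing. Choose $f$ with $W_f(1)\ne0$. The orbit map is injective, so we are integrating $\varphi$ against a non-zero measure on $X(\A)^2$, and the result is non-zero for some $\varphi$.

Hence the projection of $\vartheta(\varphi,f)$ to some irreducible cuspidal $\pi'$ has a non-zero Whittaker coefficient. Every $\pi'_p$ is then generic. Fixing suitable data away from $p$, and a suitable linear form on the other factors of $\pi'$, gives a non-zero map \eqref{theta}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{roberts}, $\pi=\pi_k\otimes\bigotimes_p\pi'_p$ is cuspidal automorphic. By Proposition \ref{invariants}, $\pi'_p$ has paramodular level $N_p$, and its newform $\Phi_p$ has the eigenvalues $\lambda_p,\mu_p,\varepsilon_p$ listed in the Main Theorem. Let $\Phi_\infty$ be the lowest weight vector of $\pi_k$, let $\Phi=\bigotimes\Phi_v$, and define $F$ by
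$$
(F|_kg)(i1_2)=\Phi(g),\qquad g\in G(\R)^+.
$$
By the standard dictionary \cite{AS}, $F$ is a holomorphic cusp form of weight $k$ for $\Gamma$. It is non-zero because $G(\A)=G(\Q)G(\R)^+\prod\K_p$. In adelic terms, a form raised from level $N/p$ or $N/p^2$ is a sum of $G(\Q_p)$-translates of a vector fixed by some $\K(p^m)$ with $m<N_p$. Such a vector has zero projection to $\pi$. So $F$ is new.

For $\gamma\in G(\Q)^+$ with finite part $\gamma_{\rm f}$, the function $F|_k\gamma$ corresponds to $\pi(\gamma_{\rm f}^{-1})\Phi$. Let $\delta$ be one of the two diagonal matrices defining the Hecke operators at $p$, and write $\Gamma\delta\Gamma=\bigsqcup\Gamma g_i$. The $g_i$ lie in $\K_l$ for all primes $l\ne p$. Moreover $\K_p\delta\K_p=\bigsqcup\K_pg_i$, because $\Gamma$ is dense in $\K_p\cap\SSp(4,\Q_p)$ and the matrices $\diag(1,1,a,a)$ commute with $\delta$. So $F|_k[\delta]$ corresponds to the action on $\Phi_p$ of $\K_p\delta^{-1}\K_p$. Modulo the center, these are the two double cosets of Theorem \ref{newforms}. This proves (1). Likewise $U_p$ lies in $\K_pu_{N_p}$, and in $\K_l$ for $l\ne p$, which proves (2).

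The equality of Euler factors follows from \eqref{euler} and \eqref{localL}. Let $L(s,\pi_0)$ be the completed $L$-function. Up to a constant, its archimedean factor is $(2\pi)^{-2s}\Gamma(s+\frac12)\Gamma(s+n+\frac12)$. Hence $\Lambda(s,F)$ is a constant multiple of $L(s-k+\frac32,\pi_0)$.

By \cite{JL}, Theorem 11.1, we have $L(s,\pi_0)=\varepsilon(s,\pi_0)L(1-s,\pi_0)$. We compute $\varepsilon(s,\pi_0)$ with the character $\psi\circ\Tr$. The real places contribute $i^2i^{2n+2}=(-1)^k$, and the finite places are given by \eqref{localeps}. Since $E$ is real, $\prod_p\chi_p(-1)=1$. Also $\varepsilon_p=1$ for $p\nmid N$. Therefore
$$
\varepsilon(s,\pi_0)=(-1)^k\Big(\prod_{p\mid N}\varepsilon_p\Big)N^{1/2-s}.
$$
Replacing $s$ by $s-k+\frac32$ gives the functional equation in (3).
\end{proof}

\section{Local Results}

From now on $p$ is fixed, and $G,U,X,H,T$ denote groups and spaces of $\Q_p$-points. We write $(\sigma,V)$ for $\sigma_p$, and $\pi$ is a generic irreducible admissible representation of $G$ with trivial central character.

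\subsection*{Zeta integrals}
For $v\in V$ let $W_v$ be its Whittaker function, so that $W_v(n(\beta)h)=\psi(\Tr\beta)W_v(h)$. We use the following facts from \cite{JL}, \S2; when $p$ splits, they are applied to each factor of $\sigma$. The Whittaker functional is unique up to a scalar. The functions $\alpha\mapsto W_v(h(\alpha))$ vanish outside bounded subsets of $E_p$, and they include all of $C_c^\infty(E_p^\times)$. The integrals
$$
Z(s,v)=\int_{E_p^\times}W_v(h(\alpha))|\Norm\alpha|^{s-1/2}\,d^\times\alpha
$$
converge absolutely for large real part of $s$ to rational functions of $p^{-s}$. They generate the fractional ideal $L(s,\sigma)\,\C[p^{s},p^{-s}]$, where $L(s,\sigma)=L_p(s,\pi_0)$, and they satisfy
\begin{equation}\label{fe2}
Z(1-s,\sigma(\mat01{-1}0)v)=\gamma(s,\sigma)Z(s,v).
\end{equation}

For $\pi$, fix a linear form $\mathcal W\ne0$ with
$$
\mathcal W\big(\pi(m(\mat1x01)u(b_1,b_2,b_3))\xi\big)=\psi(x+b_3)\mathcal W(\xi),\qquad\xi\in\pi.
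$$
Put $d(a)=\diag(a,a,1,1)$ and
$$
\bar u(x)=\begin{bmatrix}1&&&\\&1&&\\&&1&\\&x&&1\end{bmatrix},\qquad
r=\begin{bmatrix}1&&&\\&&&1\\&&1&\\&-1&&\end{bmatrix},\qquad
\eta=\begin{bmatrix}&&&1\\&&-1&\\&-1&&\\1&&&\end{bmatrix}.
$$
After the substitution $x\mapsto ax$, Novodvorsky's integral reads
$$
Z(s,\xi)=\int_{\Q_p^\times}\int_{\Q_p}\mathcal W\big(\pi(\bar u(x)d(a))\xi\big)\,dx\,|a|^{s-1/2}\,d^\times a.
$$
By \cite{RS1}, \S2.6, the inner integrand has compact support, and the integrals converge absolutely for large real part of $s$ to rational functions of $p^{-s}$. They generate a fractional ideal $L(s,\pi)\,\C[p^s,p^{-s}]$, where $L(s,\pi)^{-1}$ is a polynomial in $p^{-s}$ with constant term $1$, and they satisfy
\begin{equation}\label{fe4}
Z(1-s,\pi(\eta)\xi)=\gamma(s,\pi)Z(s,\xi).
\end{equation}
For both $\sigma$ and $\pi$ one sets $\varepsilon(s,\cdot)=\gamma(s,\cdot)L(s,\cdot)/L(1-s,\cdot)$.

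\subsection*{Newforms}
The factors just defined carry all the invariants that we need.

\begin{theorem}[\cite{RS1}, Theorems 7.5.3, 7.5.4 and Corollary 7.5.5]\label{newforms}
There is a least $m\ge0$, the level of $\pi$, such that $\K(p^m)$ fixes a non-zero vector of $\pi$. This vector, the newform, is unique up to a scalar. Let $\lambda$, $\mu$ and $\varepsilon=\pm1$ be its eigenvalues under
$$
\K(p^m)\diag(p,p,1,1)\K(p^m),\qquad\K(p^m)\diag(p,p^2,p,1)\K(p^m),\qquad u_m.
$$
Then $L(s,\pi)^{-1}=P_m(p^{-s};\varepsilon,\lambda,\mu)$ and $\varepsilon(s,\pi)=\varepsilon\,p^{-m(s-1/2)}$.
\end{theorem}

Interchanging the first two basis vectors turns our group and operators into the group $\K(\mathfrak p^m)$, the operators $T_{0,1}$ and $T_{1,0}$, and the Atkin--Lehner involution of \cite{RS1}.

We also recall the corresponding facts for $\GL(2)$ from \cite{Ca} and \cite{Sc1}. Let $\varpi$ be a uniformizer of $E_w$ and $q_w$ the size of the residue field. The number $\lambda_w$ is the eigenvalue of the newform under $\Gamma_0(\varpi^{a_w})\diag(\varpi,1)\Gamma_0(\varpi^{a_w})$. Put $\delta_w=1$ if $a_w=0$, and $\delta_w=0$ otherwise. Then
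\begin{equation}\label{gl2}
L(s,\pi_{0,w})^{-1}=1-q_w^{-1/2}\lambda_wq_w^{-s}+\delta_wq_w^{-2s},\qquad
\varepsilon(s,\pi_{0,w},\psi_w)=\varepsilon_wq_w^{-a_w(s-1/2)}.
\end{equation}
If $a(\alpha)$ denotes the conductor exponent of a character $\alpha$, the values are
$$
\begin{array}{lccc}
\toprule
\pi_{0,w}&a_w&\varepsilon_w&\lambda_w\\
\midrule
\alpha\times\alpha^{-1},\ \alpha\text{ unramified}&0&1&q_w^{1/2}(\alpha(\varpi)+\alpha(\varpi)^{-1})\\
\alpha\St,\ \alpha\text{ unramified}&1&-\alpha(\varpi)&\alpha(\varpi)\\
\alpha\times\alpha^{-1}\text{ or }\alpha\St,\ \alpha\text{ ramified}&2a(\alpha)&\alpha(-1)&0\\
\text{supercuspidal}&\ge2&\pm1&0\\
\bottomrule
\end{array}
$$
Inserting these in the Main Theorem gives the invariants of $F$ for any particular $\pi_0$.

\subsection*{The invariants of a lift}

\begin{proposition}\label{invariants}
Let $\pi$ be a generic theta lift of $\sigma$. Then $\pi$ has level $N_p$, and the eigenvalues of its newform are the numbers $\lambda_p,\mu_p,\varepsilon_p$ of the Main Theorem. Moreover,
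\begin{align}
L(s,\sigma)^{-1}&=P_{N_p}(p^{-s};\varepsilon_p,\lambda_p,\mu_p),\label{localL}\\
\varepsilon(s,\sigma)&=\chi_p(-1)\varepsilon_p\,p^{-N_p(s-1/2)}.\label{localeps}
\end{align}
\end{proposition}

\begin{proof}
By Theorem \ref{factors} below, $L(s,\pi)=L(s,\sigma)$ and $\varepsilon(s,\pi)=\chi_p(-1)\varepsilon(s,\sigma)$.

On $E_w$ we have $\psi(\Tr x)=\psi_w(\partial x)$, where $\partial$ generates the different. Changing $\psi_w$ to $\psi\circ\Tr$ multiplies the $\varepsilon$-factor by $|\partial|_w^{2s-1}$. So \eqref{gl2} gives
$$
\varepsilon(s,\sigma)=p^{-2\val_p(d_E)(s-1/2)}\prod_{w\mid p}\varepsilon_wq_w^{-a_w(s-1/2)}=\Big(\prod_{w\mid p}\varepsilon_w\Big)p^{-N_p(s-1/2)}.
$$
This is \eqref{localeps}. Theorem \ref{newforms} now shows that the level is $N_p$, that $\varepsilon=\varepsilon_p$, and that $L(s,\sigma)^{-1}=P_{N_p}(p^{-s};\varepsilon_p,\lambda,\mu)$.

Write $L(s,\sigma)^{-1}=1-c_1p^{-s}+c_2p^{-2s}+\cdots$. By \eqref{gl2},
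$$
(c_1,c_2)=\begin{cases}
\big(p^{-1/2}(\lambda_{w_1}+\lambda_{w_2}),\ p^{-1}\lambda_{w_1}\lambda_{w_2}+\delta_{w_1}+\delta_{w_2}\big)&\text{if $p$ is split},\\
\big(0,\ -p^{-1}\lambda_w\big)&\text{if $p$ is inert},\\
\big(p^{-1/2}\lambda_w,\ \delta_w\big)&\text{if $p$ is ramified}.
\end{cases}
$$
Comparing coefficients with $P_{N_p}$, we find
$$
\lambda=\begin{cases}p^{3/2}c_1-\varepsilon_p&\text{if }N_p=1,\\p^{3/2}c_1&\text{otherwise,}\end{cases}
\qquad
\mu=\begin{cases}p^2(c_2-1)-1&\text{if }N_p=0,\\p^2(c_2-1)&\text{otherwise.}\end{cases}
$$
If $N_p=1$, then $p$ splits, $(a_{w_1},a_{w_2})=(0,1)$ and $\varepsilon_p=-\lambda_{w_2}$. If $p$ splits with $N_p\ge2$ and $a_{w_1}=0$, then $\lambda_{w_2}=0$. With these two remarks, the formulas become the table in the Main Theorem.
\end{proof}

\section{Equality of local factors for generic theta lifts}

Let $\pi$ be a generic theta lift of $\sigma$, and fix $\theta\ne0$ as in \eqref{theta}. We begin by describing the linear forms on $\Sch(X^2)\otimes V$ that transform by a character of $U$.

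\begin{lemma}\label{orbit}
Let $B$ be an $H$-invariant linear form on $\Sch(X^2)\otimes V$, and let $\nu$ be a character of $U$ such that $B(\omega(u)\varphi\otimes v)=\nu(u)B(\varphi\otimes v)$.
\begin{enumerate}
\item If $\varphi$ vanishes on $X_\nu=\{z\in X^2:\psi_z=\nu\}$, then $B(\varphi\otimes v)=0$.
\item Suppose that $\nu=\psi_z$, where $z=(e,e')$ or $z=(e,y)$. There is a unique linear form $\ell$ on $V$, invariant under the stabilizer $H_z$, such that
$$
B(\varphi\otimes v)=\int_{H_z\backslash H}\varphi(h^{-1}z)\,\ell(\sigma(h)v)\,dh.
$$
Here $\varphi$ is arbitrary if $z=(e,e')$, and is subject to $\varphi(0,\cdot)=0$ if $z=(e,y)$. The integrand is locally constant and has compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point outside $X_\nu$ has a compact open neighborhood on which some $\omega(u)$ is multiplication by a constant other than $\nu(u)$. The form $B$ kills functions supported in such a neighborhood. Partitioning the support of $\varphi$ gives (1).

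In (2), the pairs in $X_\nu$ with non-zero first entry are linearly independent, so by Witt's theorem they form one orbit of ${\rm O}(X)$. This is also one orbit of $H$, since the reflection in $\mat0\beta{\bar\beta}0$, for $\beta\ne0$ of trace zero, fixes $e$, $e'$ and $y$. The orbit is homeomorphic to $H_z\backslash H$, and for $z=(e,e')$ it is the whole of the closed set $X_\nu$.

Restriction to the orbit maps the allowed $\varphi$ onto $C_c^\infty(H_z\backslash H)$, and by (1) the form $B$ factors through this restriction. Both $H$ and $H_z$ are unimodular, so the assertion is Frobenius reciprocity (\cite{BZ}, 2.29).
\end{proof}

For $a\in\Q_p^\times$ and $\xi\in\pi$ define
$$
\kappa_a(\xi)=\int_{\Q_p}\mathcal W\big(\pi(\bar u(x)d(a)r)\xi\big)\,dx.
$$
With $g_a=r^{-1}d(a)r=\diag(a,1,1,a)$, we have
\begin{equation}\label{mellin}
\kappa_a=\kappa_1\circ\pi(g_a),\qquad Z(s,\pi(r)\xi)=\int_{\Q_p^\times}\kappa_a(\xi)|a|^{s-1/2}\,d^\times a.
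\end{equation}
The next lemma is the key step. Its hypotheses do not involve $\varphi_2$, and for this reason the integral over $x$ never has to be evaluated.

\begin{lemma}\label{support}
Let $v\in V$ and $\varphi=\varphi_1\otimes\varphi_2$, with $\varphi_1(0)=0$. Then $\kappa_a(\theta(\varphi\otimes v))=0$ in each of the following cases.
\begin{enumerate}
\item $a$ is not a norm from $E_p$.
\item $a=1$, the function $W_v$ vanishes on $T$, and the isotropic vectors in the support of $\varphi_1$ lie in $Ke$ for some subgroup $K\subset H$ that fixes $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bar u(x)d(a)r=d(a)\bar u(ax)r$, and $\omega(\bar u(ax)r)$ changes only $\varphi_2$. It is therefore enough to show that $B_a=\mathcal W\circ\pi(d(a))\circ\theta$ kills $\varphi\otimes v$ for every $\varphi_2$. The form $B_a$ is $H$-invariant and transforms under $U$ by $\nu=\psi(ab_3)$. The set $X_\nu$ is given by $Q(z_1)=\langle z_1,z_2\rangle=0$ and $Q(z_2)=a$.

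(1) Any non-zero isotropic vector can be moved to $e$, and the values of $Q$ on $e^\perp$ are norms. So $z_1=0$ on $X_\nu$, and Lemma \ref{orbit}(1) applies.

(2) Let $\ell$ be the form attached to $B_1$ and $z=(e,y)$ by Lemma \ref{orbit}(2). Applying $\omega(m(\mat1{\Tr\beta}01))$ to a Schwartz function multiplies $B_1$ by $\psi(\Tr\beta)$. In the integral, it replaces $(e,y)$ by $(e,y+\Tr(\beta)e)=n(\beta)(e,y)$. The substitution $h\mapsto n(\beta)h$ and the uniqueness of $\ell$ give $\ell\circ\sigma(n(\beta))=\psi(\Tr\beta)\ell$. Thus $\ell$ is a multiple of the Whittaker functional, and $B_1(\varphi\otimes v)$ is a multiple of
$$
\int_{H'\backslash H}\varphi_1(h^{-1}e)\varphi_2(h^{-1}y)W_v(h)\,dh.
$$
If $\varphi_1(h^{-1}e)\ne0$, then the coset $hK$ contains an element that fixes $e$. This element is $n(\beta)t$ for some $t\in T$, so $W_v(h)=\psi(\Tr\beta)W_v(t)=0$. The integrand therefore vanishes identically.
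\end{proof}

\begin{proposition}\label{identity}
There is a constant $c$, independent of $s$, such that for all $\varphi$ and $v$,
\begin{equation}\label{main}
Z(s,\pi(r)\theta(\varphi\otimes v))=c\int_{T\backslash H}\varphi(h^{-1}e,h^{-1}e')\,Z(s,\sigma(h)v)\,dh.
\end{equation}
\end{proposition}

\begin{proof}
The matrix identity
$$
\bar u(x)\,r\,u(b_1,b_2,b_3)=u(b_1,0,0)\,m(\mat1{b_2}01)\,\bar u(x-b_3)\,r
$$
shows that $\kappa_1$ transforms under $U$ by $\psi(b_2)=\psi_{(e,e')}$. So does $\kappa_a$, because conjugation by $g_a$ preserves $b_2$. Lemma \ref{orbit} gives $T$-invariant forms $\ell_a$ on $V$ with
\begin{equation}\label{ella}
\kappa_a(\theta(\varphi\otimes v))=\int_{T\backslash H}\varphi(h^{-1}e,h^{-1}e')\,\ell_a(\sigma(h)v)\,dh.
\end{equation}

Given $v$, choose a compact open subgroup $K\subset H$ that fixes it. The sets $Ke$ and $K(e,e')$ are open in the corresponding $H$-orbits. Let $\varphi_1$ and $\varphi_2$ be the characteristic functions of small enough compact open neighborhoods of $e$ and $e'$. Then $\varphi_1$ satisfies the conditions of Lemma \ref{support}, and $\varphi_1(h^{-1}e)\varphi_2(h^{-1}e')$ is supported in $TK$. So a suitable positive multiple $\varphi_v$ of $\varphi_1\otimes\varphi_2$ satisfies
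\begin{equation}\label{test}
\int_{T\backslash H}\varphi_v(h^{-1}e,h^{-1}e')\,\ell(\sigma(h)v)\,dh=\ell(v)\quad\text{for every $T$-invariant form $\ell$.}
\end{equation}
Lemma \ref{support} now shows that $\ell_a=0$ if $a$ is not a norm, and that $\ell_1(v)=0$ whenever $W_v|_T=0$.

The elements of norm one form a closed subset of $E_p$, so $v\mapsto W_v|_T$ maps $V$ onto $C_c^\infty(T)$. Thus $\ell_1$ comes from a translation invariant linear form on $C_c^\infty(T)$. By the uniqueness of Haar measure,
$$
\ell_1(v)=c\int_TW_v(t)\,dt
$$
for some constant $c$.

Next let $a=\Norm\alpha$. By \eqref{theta} and the formulas for $\omega$,
$$
\pi(g_a)\theta(\varphi\otimes v)=\theta(\varphi'\otimes\sigma(h(\alpha))v),\qquad\varphi'(z_1,z_2)=\varphi(a\,h(\alpha)^{-1}z_1,h(\alpha)^{-1}z_2).
$$
Apply $\kappa_1$, use \eqref{ella}, and substitute $h\mapsto h(\alpha)\,h\,h(\alpha)^{-1}$. This preserves the measure, since $\GSO(X)$ is unimodular and $h(\alpha)$ centralizes $T$. By \eqref{action} and the uniqueness of $\ell_a$, we get
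$$
\ell_a(v)=\ell_1(\sigma(h(\alpha))v)=c\int_TW_v(t\,h(\alpha))\,dt.
$$
With $dt$ suitably normalized, integration along the fibers of the norm gives
$$
\int_{\Q_p^\times}\ell_a(v)|a|^{s-1/2}\,d^\times a=c\,Z(s,v)
$$
for large real part of $s$. The integral in \eqref{ella} is a finite sum, whose points and weights do not depend on $a$. Inserting it in \eqref{mellin} gives \eqref{main}.
\end{proof}

\begin{theorem}\label{factors}
If $\pi$ is a generic theta lift of $\sigma$, then $L(s,\pi)=L(s,\sigma)$ and $\gamma(s,\pi)=\chi_p(-1)\gamma(s,\sigma)$. Consequently $\varepsilon(s,\pi)=\chi_p(-1)\varepsilon(s,\sigma)$.
\end{theorem}

\begin{proof}
The image of $\theta$ is non-zero and stable under $\SSp(4,\Q_p)$. Since $\lambda(g_a)=a$ and $\pi$ is irreducible, the translates of this image by the $g_a$ span $\pi$. By \eqref{mellin}, translating $\xi$ by $g_a$ multiplies $Z(s,\pi(r)\xi)$ by the unit $|a|^{1/2-s}$. So the left sides of \eqref{main} generate $L(s,\pi)\,\C[p^s,p^{-s}]$; in particular $c\ne0$. The right sides are finite linear combinations of the $Z(s,v)$, and by \eqref{test} every $cZ(s,v)$ occurs. The two fractional ideals coincide, so $L(s,\pi)=L(s,\sigma)$.

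For the gamma factors, put $\iota=m(\mat0110)$. Then $\eta r=-r\iota$ and $\omega(\iota)\varphi(z_1,z_2)=\chi_p(-1)\varphi(z_2,z_1)$. The involution $\tau=\rho(-1,\mat01{-1}0)\in H$ interchanges $e$ and $e'$ and normalizes $T$, so $h\mapsto\tau h$ preserves the measure on $T\backslash H$. For $\xi=\theta(\varphi\otimes v)$, equations \eqref{main} and \eqref{fe2} give
\begin{align*}
Z(1-s,\pi(\eta r)\xi)
&=\chi_p(-1)\,c\int_{T\backslash H}\varphi(h^{-1}e',h^{-1}e)\,Z(1-s,\sigma(h)v)\,dh\\
&=\chi_p(-1)\,c\int_{T\backslash H}\varphi(h^{-1}e,h^{-1}e')\,Z(1-s,\sigma(\tau h)v)\,dh\\
&=\chi_p(-1)\gamma(s,\sigma)\,Z(s,\pi(r)\xi).
\end{align*}
Choose $\xi$ with $Z(s,\pi(r)\xi)\ne0$ and compare with \eqref{fe4}.
\end{proof}

\end{document}
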